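\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dCP}{\delta_{\rm CP}}
\newcommand{\adj}{\mathop{\rm adj}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bo}{\mathbf o}

\begin{document}

\begin{center}
{\Large\bf Strict Cascade Hierarchy in SUSY {\boldmath $SU(5)$} GUT}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We propose a cascade texture in supersymmetric $SU(5)$ in which the charged lepton, down quark and neutrino Dirac mass matrices share two real parameters and have no adjustable coefficient or phase. The texture is diagonalized exactly. The charged lepton masses and the two neutrino mass splittings then give $\sin^2\theta_{12}=0.310$, $\sin^2\theta_{13}=0.0218$, $\sin^2\theta_{23}=0.546$, $\dCP=163^\circ$ and $m_s/m_d=19.9$. For a real up quark matrix with small mixing, the three CKM angles give the phase $\gamma=64^\circ$. All six values are within $1.6\sigma$ of the data adopted here, which include the recent JUNO result. We also estimate lepton flavor violation and leptogenesis, and find a baryon asymmetry of the observed size.
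\end{abstract}

\tableofcontents

\section{Introduction}

Neutrino oscillation experiments now test flavor models at the percent level. A global fit \cite{Beccaria} including the latest JUNO data \cite{JUNO} gives, for the normal ordering,
\begin{equation}
\begin{aligned}
\sin^2\theta_{12}&=0.3033^{+0.0057}_{-0.0056}, &
\sin^2\theta_{13}&=0.02212^{+0.00054}_{-0.00055},\\
\sin^2\theta_{23}&=0.546^{+0.017}_{-0.024}, &
\dCP&=(194^{+22}_{-20})^\circ,
\end{aligned}\label{data}
\end{equation}
with $\Delta m^2_{21}=7.42\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.506\times10^{-3}$ eV$^2$. Tri-bimaximal mixing \cite{HPS} is still a fair first approximation, but a model has to account for the deviations from it.

One route to tri-bimaximal mixing uses hierarchical matrices only. The cascade and hybrid cascade (H.C.) forms are
\begin{equation}
M_{\rm cas}\propto\begin{pmatrix}\delta&\delta&\delta\\ \delta&\lambda&-\lambda\\ \delta&-\lambda&1\end{pmatrix},\qquad
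M_{\rm hyb}\propto\begin{pmatrix}0&\delta&\delta\\ \delta&\lambda&\lambda\\ \delta&\lambda&1\end{pmatrix},\qquad |\delta|\ll|\lambda|\ll1 .
\end{equation}
Haba, Takahashi, Tanimoto and Yoshioka \cite{HTTY} showed that the seesaw mechanism turns the first into nearly tri-bimaximal mixing. Kojima, Sawanaka and Takahashi \cite{KST} combined it in SUSY $SU(5)$ with H.C.\ matrices for the charged fermions and the Georgi--Jarlskog (GJ) factor \cite{GJ}. They scanned over complex coefficients of order one and found $\sin^2\theta_{13}\lesssim0.01$, which is now excluded. Their baryon asymmetry was also too small, by a factor of ten or more.

A milder neutrino cascade is known to raise $\theta_{13}$ \cite{HT}. Its first two rows are those of King's partially constrained sequential dominance \cite{PCSD}. In that approach $\theta_{13}$ is traded for a free parameter, unless the parameter is identified with one from the charged fermions, as King proposed with the Cabibbo angle \cite{TBC}.

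Other predictive $SU(5)$ textures use different alignments. Those of \cite{AKS,BAVK} fix all lepton mixing parameters, but they are now disfavored by $\theta_{23}$ or $\theta_{12}$. The class of \cite{AHKS} predicts $m_s/m_d$, the CKM phase, $\theta_{23}$ and $\dCP$, and uses two free phases to fit $\theta_{12}$ and $\theta_{13}$.

In this paper we fix the coefficients of the cascade matrices instead of scanning them, and call the result a ``strict cascade''. It determines the four quantities predicted in \cite{AHKS} and also $\theta_{12}$ and $\theta_{13}$, in agreement with present data. We know of no earlier $SU(5)$ texture that does so. As in \cite{KST,AHKS}, the texture is an ansatz at the GUT scale. Its discrete ingredients were chosen with the data in view, and by a prediction we mean a quantity for which no continuous parameter is left.

Section 2 solves the H.C.\ matrix exactly. Section 3 defines the model and treats the neutrino, charged lepton and quark sectors. Section 4 gives the mixing angles, lepton flavor violation and leptogenesis. In section 5 we compare with other textures and examine the discrete choices, and section 6 is a summary. Small corrections are estimated in the Appendix.

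\section{Hybrid cascade matrix and its diagonalization}

We write mass terms as $f^c_iM_{ij}f_j$, so that the left-handed mass eigenstates are the eigenvectors of $M^\dagger M$. Consider
\begin{equation}
\mathcal M(z)=\begin{pmatrix}0&\delta&\delta\\ \delta&z&\lambda\\ \delta&\lambda&1\end{pmatrix},\label{Mz}
\end{equation}
with real $\delta$, $\lambda$ and complex $z$. Here $\lambda$ is a cascade parameter and not the Cabibbo angle. The adjugate matrix is
\begin{equation}
C=\adj\mathcal M=\begin{pmatrix}w&p&q\\ p&-\delta^2&\delta^2\\ q&\delta^2&-\delta^2\end{pmatrix},\qquad
\begin{aligned}w&=z-\lambda^2,\\ p&=-\delta(1-\lambda),\\ q&=\delta(\lambda-z).\end{aligned}
\end{equation}
For $H=\mathcal M^\dagger\mathcal M$ we have $\adj H=CC^\dagger$. The squared singular values $x_1<x_2<x_3$ are therefore the roots of
\begin{equation}
x^3-Tx^2+Ex-D^2=0,\label{cubic}
\end{equation}
where
\begin{equation}
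\begin{aligned}
T&={\rm tr}\,H=1+2\lambda^2+|z|^2+4\delta^2,\\
E&={\rm tr}\,CC^\dagger=|w|^2+2p^2+2|q|^2+4\delta^4,\\
D&=|\det\mathcal M|=\delta^2|1-2\lambda+z|.
\end{aligned}\label{TED}
\end{equation}

If $x$ is an eigenvalue, then $(H-x)\adj(H-x)=0$. Every nonzero column of
\begin{equation}
\adj(H-x)=CC^\dagger+x(H-T)+x^2
\end{equation}
is thus an eigenvector. The first column at $x_1$ and the third column at $x_3$ give
\begin{align}
\bv_1&\propto\begin{pmatrix}
|w|^2+p^2+|q|^2+x_1(2\delta^2-T+x_1)\\
pw^*-\delta^2(p-q^*)+x_1\delta(\lambda+z^*)\\
qw^*+\delta^2(p-q^*)+x_1\delta(1+\lambda)\end{pmatrix},\label{v1}\\
\bv_3&\propto\begin{pmatrix}
wq^*+\delta^2(p-q)+x_3\delta(1+\lambda)\\
pq^*-2\delta^4+x_3(\delta^2+\lambda+\lambda z^*)\\
|q|^2+2\delta^4+x_3(1+\lambda^2+\delta^2-T+x_3)\end{pmatrix},\label{v3}
\end{align}
and the remaining eigenvector is $\bv_2\propto(\bv_3\times\bv_1)^*$. No expansion has been made. This matters, because terms of relative order $\lambda$ will change $m_s/m_d$ by about $20\%$.

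\section{Strict cascades in {\boldmath $SU(5)$} GUT}

\subsection{Fermion mass matrices}

Each generation consists of $10+\bar5+1$. Let $\zeta=e^{i\pi/3}$ and $\delta<0<\lambda$. At the GUT scale we take
\begin{align}
M_e&=\begin{pmatrix}0&\delta&\delta\\ \delta&-\zeta\lambda&\lambda\\ \delta&\lambda&1\end{pmatrix}\xi_ev_d, &
M_d&=\begin{pmatrix}0&\delta&\delta\\ \delta&\zeta\lambda/3&\lambda\\ \delta&\lambda&1\end{pmatrix}\xi_dv_d,\label{MeMd}\\
M_{\nu D}&=\begin{pmatrix}\delta&\delta&\delta\\ \delta&\lambda/2&-\lambda/2\\ \delta&-\lambda/2&1\end{pmatrix}\xi_\nu v_u, &
M_R&=\begin{pmatrix}M_1&0&0\\0&\zeta M_2&0\\0&0&M_3\end{pmatrix},\label{MnuMR}
\end{align}
with $M_i>0$. The same $\delta$ and $\lambda$ appear in all three Dirac matrices, and the only phase is $\zeta$ in the $(2,2)$ elements. The $(2,2)$ elements of $M_d$ and $M_e$ come from a $\overline{45}$ Higgs field and differ by the GJ factor $-3$. The other elements come from a $\bar5$ Higgs field.

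We make three further assumptions.
\begin{itemize}
\item The symmetric matrix $M_u$ is real, and its mixing angles are below $\sin^2\theta_c\simeq0.05$. It is otherwise arbitrary.
\item The third right-handed neutrino decouples, $\xi_\nu^2v_u^2/M_3\lesssim0.02$ meV. For $\xi_\nu=1$ this holds if $M_3$ is the reduced Planck mass.
\item $\tan\beta\lesssim10$. The SUSY threshold corrections are real and equal for the first two generations. They are described, as usual, by two free parameters which rescale $m_b$ and $m_{d,s}$ \cite{AM}.
\end{itemize}

The ratio $\xi_e/\xi_d$ is a Clebsch--Gordan factor. It is $1$ for renormalizable couplings, and $-3/2$ if the matter $\bar5$ is multiplied by the adjoint Higgs field in every down-type operator \cite{AS}. It cancels in all our predictions and affects only the required threshold corrections. We adopt $-3/2$.

The continuous parameters that matter are $\xi_d$, $\lambda$, $\delta$, $M_1/\xi_\nu^2$, $M_2/\xi_\nu^2$, the six elements of $M_u$, and the two threshold parameters. These thirteen describe nineteen observables: nine charged fermion masses, two neutrino mass splittings, and four parameters in each mixing matrix. Six relations follow.

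\subsection{Neutrino sector}

Define
\begin{equation}
\varepsilon=\frac{2\delta}{\lambda},\qquad
\ba=(\varepsilon,1,-1)^T,\qquad \bb=(1,1,1)^T,\qquad \bn=(2,-1-\varepsilon,-1+\varepsilon)^T .
\end{equation}
The first two rows of $M_{\nu D}$ are proportional to $\bb^T$ and $\ba^T$. We have
\begin{equation}
\ba\cdot\bn=\bb\cdot\bn=0,\quad \ba\cdot\bb=\varepsilon,\quad
A\equiv|\ba|^2=2+\varepsilon^2,\quad N_1^2\equiv|\bn|^2=6+2\varepsilon^2 .
\end{equation}

\subsubsection{Diagonal $M_R$ case}

Up to an overall phase, the seesaw formula with $M_3\to\infty$ gives
\begin{equation}
M_\nu=m_a\,(\ba\ba^T+y\,\bb\bb^T),\qquad y=\rho\zeta,\quad
m_a=\frac{\xi_\nu^2v_u^2\lambda^2}{4M_2},\quad \rho=\varepsilon^2\frac{M_2}{M_1}.\label{Mnu}
\end{equation}
The vector $\bn$ is massless, so the problem is two-dimensional, as in other models with two right-handed neutrinos \cite{LS}. On the coefficients of $\ba$ and $\bb$, the matrix $M_\nu/m_a$ acts as
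\begin{equation}
K=\begin{pmatrix}A&\varepsilon\\ y\varepsilon&3y\end{pmatrix}.
\end{equation}
Since $\ba$ and $\bb$ are real, $M_\nu^\dagger M_\nu/m_a^2$ acts as
\begin{equation}
K^*K=\begin{pmatrix}A^2+y\varepsilon^2&\varepsilon(A+3y)\\ y^*\varepsilon(A+3y)&y^*\varepsilon^2+9\rho^2\end{pmatrix}.
\end{equation}
Its trace and determinant give
\begin{equation}
m_1=0,\qquad m_2^2+m_3^2=m_a^2(A^2+\rho\varepsilon^2+9\rho^2),\qquad m_2m_3=m_a^2\rho N_1^2 .\label{numass}
\end{equation}
Its second row shows that the heaviest state is $(\ba+k\bb)/N_3$, with
\begin{equation}
k=\frac{y^*\varepsilon(A+3y)}{m_3^2/m_a^2-9\rho^2-y^*\varepsilon^2},\qquad
N_3^2=A+2\varepsilon\,{\rm Re}\,k+3|k|^2 .\label{k}
\end{equation}

Let $\bv_\alpha$ ($\alpha=e,\mu,\tau$) be the normalized charged lepton eigenvectors, and put $a_\alpha=\bv_\alpha^\dagger\ba$ and $b_\alpha=\bv_\alpha^\dagger\bb$. The first and third columns of the PMNS matrix are then
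\begin{equation}
U_{\alpha1}=\frac{\bv_\alpha^\dagger\bn}{N_1},\qquad U_{\alpha3}=\frac{a_\alpha+kb_\alpha}{N_3},\label{U}
\end{equation}
up to column phases.

In \cite{KST} the condition $|\varepsilon|\ll m_2/m_3$ was imposed to protect the solar angle, and this kept $\theta_{13}$ small. The exact solution shows that the condition is not needed, in agreement with the expansions of \cite{HT,PCSD}: the ratio $\varepsilon m_3/m_2$ appears nowhere in \eqref{k} or \eqref{U}. Our model has $|\varepsilon|\simeq0.9\,m_2/m_3$.

\subsubsection{Non-diagonal $M_R$ case}\label{sec-nd}

Suppose that the upper $2\times2$ block of $M_R$ is replaced by any invertible complex symmetric matrix. Then $M_\nu$ is a combination of $\ba\ba^T$, $\bb\bb^T$ and $\ba\bb^T+\bb\ba^T$, and it still annihilates $\bn$. For the normal ordering, the column $U_{\alpha1}$ in \eqref{U} is therefore unchanged. This gives two sum rules that do not depend on that block. They are evaluated in section \ref{sec-mix}.

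\subsection{Charged lepton sector}

The running masses at $M_Z$ have $m_\mu/m_e=210.7$ and $m_\mu/m_\tau=0.0589$ \cite{HZ}. At small $\tan\beta$ these ratios hardly change up to the GUT scale, where we use $210.7$ and $0.0588$. Solving \eqref{cubic} with $z=-\zeta\lambda$ gives
\begin{equation}
\lambda=0.0572,\qquad \delta=-0.004395,\qquad\text{and hence}\qquad\varepsilon=-0.15367 .\label{fit}
\end{equation}
All three Dirac matrices are now fixed up to normalization. Tab.~\ref{tab1} lists the intermediate quantities, so that each step can be checked by substitution.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & charged leptons, $z=-\zeta\lambda$ & down quarks, $z=\zeta\lambda/3$\\ \hline\hline
$T$ & $1.009893$ & $1.006984$\\
$E$ & $3.50441\times10^{-3}$ & $3.46298\times10^{-4}$\\
$D$ & $1.65815\times10^{-5}$ & $1.72934\times10^{-5}$\\ \hline
$\sqrt{x_1}$ & $2.8010\times10^{-4}$ & $9.3047\times10^{-4}$\\
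$\sqrt{x_2}$ & $0.059009$ & $0.018524$\\
$\sqrt{x_3}$ & $1.003200$ & $1.003315$\\ \hline
 & $0.99753$ & $0.975988$\\
$\bv_1$ & $-0.03781+0.05872i$ & $0.076902-0.203465i$\\
 & $0.00655-0.00336i$ & $-0.000100+0.011643i$\\ \hline
 & $-0.00462+0.00001i$ & $-0.004625-0.000004i$\\
$\bv_3$ & $0.05551+0.00283i$ & $0.057498-0.000940i$\\
 & $0.99844$ & $0.998335$\\ \hline
\end{tabular}
\end{center}
\caption{Invariants, singular values and normalized eigenvectors of $\mathcal M(z)$, from \eqref{cubic}--\eqref{v3} and \eqref{fit}.}
\label{tab1}
\end{table}

With $(\bv_e,\bv_\mu,\bv_\tau)=(\bv_1,\bv_2,\bv_3)$, the projections needed in \eqref{U} are
\begin{equation}
\begin{aligned}
a_e&=-0.19765-0.06208i, & b_e&=0.96627-0.05536i,\\
a_\mu&=\phantom{-}1.04535+0.01212i, & b_\mu&=0.97893-0.06191i,\\
a_\tau&=-0.94223-0.00283i, & b_\tau&=1.04933-0.00284i .
\end{aligned}\label{ab}
\end{equation}
They satisfy $\sum|a_\alpha|^2=A$, $\sum|b_\alpha|^2=3$ and $\sum a_\alpha b_\alpha^*=\varepsilon$, as unitarity requires.

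\subsection{Quark sector}

Let us begin with the masses. Tab.~\ref{tab1} gives
\begin{equation}
m_s/m_d=19.91 .\label{msmd}
\end{equation}
The lattice averages $m_s/m_{ud}=27.23(8)$ and $m_u/m_d=0.465(24)$ \cite{FLAG} correspond to $m_s/m_d=19.94\pm0.33$.

The original GJ texture gives $25.2$ instead, and it is useful to see where the difference comes from. Put $S_f=(m_{f2}-m_{f1})^2/(m_{f1}m_{f2})$ for $f=d,e$. If the third generation does not mix, $S_d/S_e=1/9$ exactly. For the H.C.\ matrix, \eqref{TED} gives $S_f\simeq|w|^2/D$, and so
\begin{equation}
\frac{S_d}{S_e}\simeq\frac19\,\frac{1-3\lambda+9\lambda^2}{1+\lambda+\lambda^2}
\left(\frac{1-5\lambda+7\lambda^2}{1-\frac{11}{3}\lambda+\frac{31}{9}\lambda^2}\right)^{1/2}=\frac{0.776}{9}.
\end{equation}
The main effect is the term $-\lambda^2$ in $w$. Because the GJ factor is negative, this term increases $|w|$ for leptons and decreases it for quarks.

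We also obtain $y_\tau/y_b=1.50$ and $y_\mu/y_s=4.78$ at the GUT scale. Without threshold corrections the data extrapolate to roughly $1.3$ and $4.4$ \cite{AM}. The two threshold parameters are therefore of order $10\%$.

We turn to the CKM matrix. Since $M_u$ is real, its eigenvectors $\bo_u,\bo_c,\bo_t$ are real, and $V_{ij}=\bo_i\cdot\bv_j$. The three angles of $M_u$ are fixed by three CKM moduli, which leaves the phase as a prediction. We write two orthogonal vectors as
\begin{equation}
\bo_u\propto(1,-u_1,u_2),\qquad \bo_c\propto(u_1+u_2u_3,\,1,\,-u_3),
\end{equation}
and use $|V_{us}|=0.2250$, $|V_{cb}|=0.0418$ and $|V_{ub}|=0.00373$ \cite{PDG}. The condition $|V_{ud}|^2=1-|V_{us}|^2-|V_{ub}|^2$ becomes
\begin{equation}
0.94698\,u_1^2+0.15759\,u_1-0.003346=0 .
\end{equation}
It depends only weakly on $u_2$, whose final value has been inserted. The roots are $0.01905$ and $-0.185$, and small up mixing selects the first. The conditions on $|V_{ub}|$ and $|V_{cb}|$ then give
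\begin{equation}
u_2=0.00573\mp0.00374,\qquad u_3=0.05751\mp0.04187,
\end{equation}
with independent signs. Small mixing selects $u_3=0.0156$. The two values of $u_2$ give opposite signs of the Jarlskog invariant, and the observed sign selects $u_2=0.0020$. We find
\begin{equation}
\begin{aligned}
V_{ud}&=0.97434+0.00390i, & V_{ub}&=-0.003730+0.000014i,\\
V_{cd}&=0.09550-0.20359i, & V_{cb}&=0.04179-0.00094i,
\end{aligned}
\end{equation}
and therefore
\begin{equation}
\gamma=\arg\left(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\right)=(64.0\pm0.4)^\circ .\label{gamma}
\end{equation}
The error comes from the uncertainty $\pm0.0007$ of $|V_{us}|$. The direct measurement is $\gamma=(65.7\pm3.0)^\circ$ \cite{PDG}.

The up quark angles $(u_1,u_3,u_2)$ are of order $(\theta_c^2,\theta_c^2,\theta_c^4)$, with coefficients between $0.3$ and $0.8$. This is the usual Froggatt--Nielsen pattern, called ``waterfall'' in \cite{KST}, and it needs no fine tuning.

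\section{Related phenomenology}

\subsection{Generation mixing angles}\label{sec-mix}

The pattern of lepton mixing is already visible at leading order in $t=-\delta/\lambda=0.077$ and $\lambda$. Take $\bv_e\simeq(1,-t\zeta^*,0)^T$ and $\bv_\tau\simeq(0,\lambda,1)^T$, and neglect $k$. Then $U_{e1}\simeq(2+t\zeta)/\sqrt6$ and $U_{e3}\simeq-t(2+\zeta)/\sqrt2$, so that
\begin{equation}
\sin^2\theta_{13}\simeq\frac72t^2,\quad
\sin^2\theta_{12}\simeq\frac{1-t}{3},\quad
\sin^2\theta_{23}\simeq\frac12+\lambda,\quad
\dCP\simeq\pi-\arctan\frac{\sqrt3}{5}.
\end{equation}
Each deviation of the angles from tri-bimaximal mixing is set by a charged lepton mass ratio.

We now evaluate the exact expressions. The measured splittings give $m_2/m_3=0.17207$, and \eqref{numass} becomes $9\rho^2-36.160\rho+4.0950=0$. We take the smaller root, for which $\ba$ dominates $M_\nu$. Then
\begin{equation}
\rho=0.11663,\quad m_a=24.73\ {\rm meV},\quad k=-0.006135+0.007905i,\quad N_3^2=2.02580 .
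\end{equation}
Inserting these values and \eqref{ab} in \eqref{U} gives
\begin{equation}
\begin{aligned}
U_{e1}&=\phantom{-}0.82123+0.01863i, & U_{e3}&=-0.14272-0.03801i,\\
U_{\tau1}&=-0.49127+0.00096i, & U_{\tau3}&=-0.66651+0.00385i .
\end{aligned}
\end{equation}
In the standard parametrization, $s_{13}=|U_{e3}|$, $c_{12}c_{13}=|U_{e1}|$ and $c_{23}c_{13}=|U_{\tau3}|$. The phase follows from the rephasing invariant identity
\begin{equation}
s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\dCP}
=U_{e1}U_{\tau3}U_{e3}^*U_{\tau1}^*+\frac{|U_{e1}U_{\tau3}U_{e3}|^2}{c_{13}^2},
\end{equation}
whose right-hand side is $-0.03189+0.00950i$. The results are collected in Tab.~\ref{tab2}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}\hline
 & strict cascade & data & pull\\ \hline\hline
$\sin^2\theta_{12}$ & $0.3102$ & $0.3033^{+0.0057}_{-0.0056}$ & $+1.2$\\
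$\sin^2\theta_{13}$ & $0.02181$ & $0.02212^{+0.00054}_{-0.00055}$ & $-0.6$\\
$\sin^2\theta_{23}$ & $0.546$ & $0.546^{+0.017}_{-0.024}$ & $0.0$\\
$\dCP$ & $163.4^\circ$ & $(194^{+22}_{-20})^\circ$ & $-1.5$\\ \hline
$m_s/m_d$ & $19.91$ & $19.94\pm0.33$ & $-0.1$\\
$\gamma$ & $64.0^\circ$ & $(65.7\pm3.0)^\circ$ & $-0.6$\\ \hline
\end{tabular}
\end{center}
\caption{The six predictions and the data \cite{Beccaria,FLAG,PDG}. None of these quantities is used to fix a continuous parameter.}
\label{tab2}
\end{table}

The squared pulls add up to $4.4$ for six quantities, if correlations are ignored. The four lepton predictions are also within about $1.2\sigma$ of NuFit 7.0 in its variant with IceCube atmospheric data only \cite{NuFit}. The other variant of that fit prefers the first octant somewhat more. Our $\theta_{23}$ lies outside its $1\sigma$ range and inside its $3\sigma$ range.

The absolute mass scale is fixed as well:
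\begin{equation}
\sum_im_i=58.7\ {\rm meV},\qquad
m_{\beta\beta}=m_a\,|a_e^{*2}+y\,b_e^{*2}|=2.7\ {\rm meV}.
\end{equation}

For the non-diagonal $M_R$ of section \ref{sec-nd}, the surviving sum rules are
\begin{equation}
c_{12}^2c_{13}^2=0.6748,\qquad |s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\dCP}|=0.4913 .
\end{equation}
With the central value of $\theta_{13}$ in \eqref{data}, the first gives $\sin^2\theta_{12}=0.310$. The second requires $s_{12}s_{23}+c_{12}c_{23}s_{13}\geq0.4913$, that is, $\sin^2\theta_{23}\geq0.534$. The solar angle and the second octant thus follow from the Dirac matrices and the measured $\theta_{13}$ alone.

\subsection{Lepton flavor violation}

This subsection and the next contain estimates, which are much less precise than the results above. With $v_u\simeq173$ GeV, \eqref{Mnu} gives
\begin{equation}
M_1\simeq2.0\times10^{11}\,\xi_\nu^2\ {\rm GeV},\qquad M_2\simeq9.9\times10^{11}\,\xi_\nu^2\ {\rm GeV}.
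\end{equation}
In the basis where the charged lepton and heavy neutrino masses are diagonal and positive, the neutrino Yukawa couplings are
\begin{equation}
h_{1\alpha}=\xi_\nu\delta\,b_\alpha^*,\qquad h_{2\alpha}=\tfrac12\xi_\nu\lambda\,\zeta^{-1/2}a_\alpha^* .\label{h}
\end{equation}

We assume universal soft masses at $\Lambda_{\rm G}=2\times10^{16}$ GeV and take $\xi_\nu=1$, so that $M_3>\Lambda_{\rm G}$. Slepton mixing is generated by the running \cite{BM}. We use the leading logarithmic estimate of \cite{KST}, multiplied by the leptonic branching fraction:
\begin{equation}
\frac{{\rm Br}(l_\alpha\to l_\beta\gamma)}{{\rm Br}(l_\alpha\to l_\beta\nu\bar\nu)}\simeq\frac{3\alpha_{\rm em}}{8\pi^5}B\,|X_{\alpha\beta}|^2,\qquad
X_{\alpha\beta}=\sum_{j=1,2}h_{j\alpha}^*h_{j\beta}\ln\frac{\Lambda_{\rm G}}{M_j},
\end{equation}
where $B=(M_W/m_{\rm SUSY})^4\tan^2\beta$. From \eqref{ab} we find $|X_{\mu e}|=1.55\times10^{-3}$, $|X_{\tau e}|=1.8\times10^{-3}$ and $|X_{\tau\mu}|=7.8\times10^{-3}$. Hence
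\begin{equation}
\begin{gathered}
{\rm Br}(\mu\to e\gamma)\simeq2\times10^{-11}B,\\
{\rm Br}(\tau\to e\gamma)\simeq5\times10^{-12}B,\qquad
{\rm Br}(\tau\to\mu\gamma)\simeq9\times10^{-11}B .
\end{gathered}
\end{equation}
The muon rate is about a hundred times smaller than in model I of \cite{KST} at the same $\xi_\nu$. The MEG II limit of $1.5\times10^{-13}$ \cite{MEG} requires only $m_{\rm SUSY}\gtrsim0.9\,(\tan\beta/10)^{1/2}$ TeV.

\subsection{Leptogenesis}

The estimate of thermal leptogenesis \cite{FY} in \cite{KST} summed over lepton flavors. That sum is suppressed, because $\ba$ and $\bb$ are almost orthogonal. The individual flavor asymmetries are larger, as is known for sequential dominance \cite{AKR}. In the supersymmetric theory they are \cite{CRV}
\begin{equation}
\epsilon^{\rm CP}_\alpha=-\frac{{\rm Im}\left\{h_{1\alpha}h_{2\alpha}^*\left[(hh^\dagger)_{12}f+(hh^\dagger)_{21}g\right]\right\}}{8\pi(hh^\dagger)_{11}},
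\end{equation}
where $g=2/(r-1)$, $f=\sqrt r\,[\,g+\ln(1+1/r)]$ and $r=M_2^2/M_1^2$. In our model $r=\rho^2/\varepsilon^4=24.4$, so $f=0.621$ and $g=0.0855$. Inserting \eqref{h} gives
\begin{equation}
\begin{gathered}
\epsilon^{\rm CP}_\alpha=-\frac{\xi_\nu^2\lambda\delta}{48\pi}\,{\rm Im}\left[(\zeta f+g)\,a_\alpha b_\alpha^*\right],\\
(\epsilon^{\rm CP}_e,\epsilon^{\rm CP}_\mu,\epsilon^{\rm CP}_\tau)=(-2.15,\ 9.67,\ -8.90)\times10^{-7}\,\xi_\nu^2 .
\end{gathered}
\end{equation}
The washout masses are $\tilde m_\alpha=\rho m_a|b_\alpha|^2=(2.70,\ 2.77,\ 3.18)$ meV.

For $10^9\lesssim M_1/[(1+\tan^2\beta)\,{\rm GeV}]\lesssim10^{12}$, the $\tau$ flavor evolves separately from the other two \cite{AKR}. We apply to each part the efficiency factor and normalization of \cite{Giudice},
\begin{equation}
\kappa(\tilde m)^{-1}\simeq\frac{3.3\ {\rm meV}}{\tilde m}+\left(\frac{\tilde m}{0.55\ {\rm meV}}\right)^{1.16}.
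\end{equation}
This gives $\kappa(\tilde m_\tau)=0.115$ and $\kappa(\tilde m_e+\tilde m_\mu)=0.067$, and thus
\begin{equation}
\eta_B\simeq-1.04\times10^{-2}\left[0.115\,\epsilon^{\rm CP}_\tau+0.067\,(\epsilon^{\rm CP}_e+\epsilon^{\rm CP}_\mu)\right]\simeq5\times10^{-10}\,\xi_\nu^2 .
\end{equation}
The observed value $6.1\times10^{-10}$ \cite{Planck} corresponds to $\xi_\nu\simeq1$, that is, to a $(3,3)$ neutrino coupling of the size of the top coupling.

We have neglected spectator processes and the second heavy neutrino, and expect an error of a factor of about two. Near $\tan\beta=10$ the muon flavor starts to be resolved. In the three-flavor limit the same formulae give a result of the same sign but about nine times smaller, so lower $\tan\beta$ is preferred. As in other high-scale supersymmetric scenarios, the reheating temperature must exceed $M_1$, and the gravitino problem needs a separate solution.

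\section{Discussions}

\subsection{Comparison with other textures}

Tab.~\ref{tab3} compares the strict cascade with the closest $SU(5)$ textures.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l||p{4.6cm}|p{4.6cm}|}\hline
texture & lepton mixing & comparison with \eqref{data}\\ \hline\hline
cascade \cite{KST} & ranges from a scan & $\sin^2\theta_{13}\lesssim0.01$, excluded\\ \hline
CSD2 \cite{AKS} & all four parameters fixed & $\theta_{23}<40^\circ$, outside $3\sigma$\\ \hline
CSD3 \cite{BAVK} & all four parameters fixed & $\sin^2\theta_{12}\simeq0.318$, $2.6\sigma$ high\\ \hline
CSD2 \cite{AHKS} & $\theta_{12}$ and $\theta_{13}$ fitted by two phases & $230^\circ<\dCP<290^\circ$, allowed\\ \hline
strict cascade & all four parameters fixed & largest pull $1.5$\\ \hline
\end{tabular}
\end{center}
\caption{Lepton mixing in predictive $SU(5)$ textures. CSD stands for constrained sequential dominance.}
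\label{tab3}
\end{table}

Two other constructions share ingredients with ours. Chen and Mahanthappa \cite{CM} obtained quark and lepton CP violation from fixed phases in a GJ texture, with $\theta_{13}\simeq\theta_c/(3\sqrt2)$ and $\gamma\simeq46^\circ$. The universal texture zero model \cite{UTZ} uses a first row $(0,\delta,\delta)$ in all sectors, with separate parameters for each and with free phases. Among recent models of the leptons alone, those of \cite{SLDK} use three real parameters in the neutrino mass matrix, where we use two.

\subsection{Discrete choices and flavor symmetry}

The ansatz contains the phase $\pi/3$, the equality $|(M_e)_{22}|=|(M_e)_{23}|$, the factor $1/2$ in $M_{\nu D}$, and several signs. One may ask how closely the data select these values.

First let $z=-\lambda e^{i\phi}/R$ for the charged leptons, keeping the GJ factor and the lepton masses. Linearizing the formulae of section 2 around $R=1$ and $\phi=60^\circ$ gives
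\begin{equation}
\Delta(m_s/m_d)\simeq-6.6\,\Delta R+0.16\,\frac{\Delta\phi}{1^\circ},\qquad
\Delta\gamma\simeq35^\circ\,\Delta R+0.4\,\Delta\phi .
\end{equation}
The measured $m_s/m_d$ and $\gamma$ then require $R=1.03\pm0.06$ and $\phi=(62\pm3)^\circ$. No neutrino data enter here. The charged lepton corrections that move $\theta_{12}$ and $\theta_{23}$ towards their measured values are therefore fixed, up to signs, by the charged fermions.

Next let $\varepsilon$ be free. From \eqref{U} we have $d\sin^2\theta_{13}/d\varepsilon\simeq-0.20$, and the reactor angle gives $\varepsilon\lambda/\delta=2.02\pm0.04$.

Finally, replacing $\zeta$ by $\zeta^*$ turns $\gamma$ into about $-64^\circ$ or $116^\circ$. Given the other signs, the measured CKM phase thus implies $\sin\dCP>0$. The sign of $\eta_B$ depends in addition on the relative sign of $M_1$ and $M_2$, which we have chosen.

Known mechanisms can supply parts of the texture. The alignments $\ba$ and $\bb$ can arise from an $A_4$ symmetry \cite{PCSD}. A flavon common to two sectors can give them the same expansion parameter \cite{TBC}. Fixed phases such as $\zeta$ result when a discrete symmetry and CP are broken spontaneously \cite{AKLS}. We have not constructed a flavon sector that enforces all of \eqref{MeMd} and \eqref{MnuMR}. In particular, the relative size of the $\bar5$ and $\overline{45}$ couplings and the factor $1/2$ remain assumptions.

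\section{Summary}

We have given a cascade texture in SUSY $SU(5)$ whose two hierarchy parameters are fixed by the charged lepton masses, and we have solved it exactly. With two further parameters for the neutrino mass splittings, it determines the three lepton mixing angles and the Dirac phase. It also gives $m_s/m_d=19.9$ with the original GJ factor, and $\gamma=64^\circ$ for a real up quark matrix with small mixing. All six values agree with present data.

The reactor angle, which was too small in the earlier cascade $SU(5)$ model, is now a successful prediction. The estimated baryon asymmetry has the observed size, and $\mu\to e\gamma$ is below its limit for TeV superparticles.

The texture can be excluded soon. It requires the normal ordering, $\sin^2\theta_{23}\simeq0.546$, and a small positive leptonic Jarlskog invariant, $J\simeq0.0095$. It also requires $\sin^2\theta_{12}=0.310\pm0.001$, and JUNO will rule this out if the present central value persists at a precision of half a percent.

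\appendix
\section{Corrections from running and from the heaviest right-handed neutrino}

In the charged lepton mass basis, the one-loop MSSM running multiplies $M_\nu$ by a common factor and by $I={\rm diag}(1,1,e^{-\Delta})$ on both sides. Here
\begin{equation}
\Delta=\frac{1}{16\pi^2}\int_{m_{\rm SUSY}}^{\Lambda_{\rm G}}y_\tau^2\,d\ln\mu\lesssim0.002\qquad(\tan\beta\leq10).
\end{equation}
The corresponding integral of the couplings \eqref{h} is about $10^{-4}$. The massless vector is multiplied by $I^{-1}$ and the dominant vector by $I$. To first order, $\sin^2\theta_{12}$ therefore increases by about $2c_{12}^2|U_{\tau1}|^2\Delta\simeq\Delta/3$, and $\sin^2\theta_{23}$ by about $\Delta/2$. Both shifts are at most about $0.001$. The relative shift of $\sin^2\theta_{13}$ is of order $\Delta$.

The ratio $m_\mu/m_\tau$ at the GUT scale is smaller than at low energy by $e^{-3\Delta}$. This lowers $\lambda$ by at most $0.6\%$, which changes $m_s/m_d$ by $0.03$ and $\gamma$ by about $0.1^\circ$.

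In the quark sector, $m_s/m_d$, $|V_{us}|$ and $\gamma$ are practically unaffected by the running and by the assumed threshold corrections, while $|V_{cb}|$ and $|V_{ub}|$ are rescaled together \cite{AM}. A rescaling by $10\%$ changes \eqref{gamma} by less than $0.2^\circ$.

A finite $M_3$ adds $m_c\,\bc\bc^T$ to $M_\nu$, where $\bc=(\delta,-\lambda/2,1)^T$ and $|m_c|=\xi_\nu^2v_u^2/M_3$. The overlaps of $\bc$ with the three unperturbed states have moduli $(d_1,d_2,d_3)\simeq(0.46,0.51,0.73)$. To first order, $m_1=d_1^2|m_c|$, and the states $i$ and $j$ mix by an angle of at most $|m_c|d_id_j/|m_i-m_j|$. For $|m_c|\leq0.02$ meV all these angles are below $6\times10^{-4}$.

Each of these corrections is well below the experimental errors in Tab.~\ref{tab2}.

\end{document}
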